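\documentclass[onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{thme}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{ass}{Assumption}
\newtheorem{rmk}{Remark}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{The Maximum Allowable Sampling Period of Backstepping Boundary Control for Reaction-Diffusion PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how often the backstepping boundary controller of a 1-D reaction-diffusion PDE must be updated. Its gain grows exponentially in the square root of the reaction coefficient, and existing sampling periods and dwell-times are computed from norms of this gain. We prove that the true limit is polynomial, and we find its constant. Let $2\kappa$ be the integral of the reaction coefficient plus the target damping. As $\kappa\to\infty$, the maximum allowable sampling period is $(\gamma^*+o(1))/\kappa^2$, where $\gamma^*\approx0.815$ is given by an explicit equation. The constant is the same for Dirichlet, Neumann, and Robin actuation. It applies to constant reaction coefficients and to variable ones that do not exceed the damping. The same limit holds for periodic event-triggered control (PETC) with a threshold independent of the plant, and for observers with sampled boundary measurements. For constant coefficients and every $\kappa>0$, all schedules with gaps bounded by some $h<\pi/(16\kappa^2)$ are stabilizing. Finally, we show that a variable coefficient can force an exponentially small period if the damping is too weak.
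\end{abstract}

\section{Introduction}
Backstepping stabilizes a reaction-diffusion PDE from one boundary point, whatever the number of unstable modes \cite{SK04,SK05,survey}. A digital implementation computes the feedback at discrete instants and holds it in between. The longest interval that the loop tolerates is its \textit{maximum allowable sampling period (MASP)}. It sets the rate of the hardware, and it is the benchmark for the clock of \textit{periodic event-triggered control (PETC)} \cite{HDT}. Sufficiently fast sampling preserves stability for analytic semigroups under compact feedback \cite{LRT}. Recent works treat sampled and event-triggered loops for further infinite-dimensional systems \cite{BFP,BBELL}. For parabolic PDEs, there are bounds from matrix inequalities \cite{FB,KF}, gains redesigned for a given period \cite{Liu}, and an exact period for a particular observer \cite{KAG}. The works closest to ours are \cite{KK,EKK,RDEK,RDK,RD}.

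For backstepping, these works give sufficient conditions only. Karafyllis and Krstic \cite{KK} prove stability under fast sampling for Dirichlet actuation and describe their bound as conservative. They leave out Neumann and Robin actuation, where the feedback contains a boundary trace of the state. The event-triggered designs \cite{RDEK,RDK} and the PETC of \cite{RD} treat Robin actuation when the Robin coefficient is large enough to remove this trace. All these estimates contain norms of the gain. For Dirichlet actuation, a constant reaction coefficient $\lambda$, and target damping $c$, the $L^2$ norm of the gain is $\exp((1+o(1))\sqrt{\lambda+c})$. Already for $\lambda=\pi^2$ and $c=1$, the period certified by \cite{KK} is reported in \cite{EKK} to be $9.96\times10^{-7}$. To our knowledge, it has remained open how the MASP depends on the plant, and even whether it is polynomially or exponentially small.

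This contribution answers the question. Under the conditions of Assumption \ref{a1} below, the MASP for periodic sampling is asymptotic to
\begin{equation*}
\frac{4\gamma^*}{\big(\int_0^1(\lambda(x)+c)\,dx\big)^2},\qquad 4\gamma^*\approx3.26 .
\end{equation*}
The norm of the gain plays no role. The result covers Neumann and Robin actuation with the trace term and with no lower bound on the Robin coefficient. We also give a PETC that works up to the same limit, bounds of the same order for arbitrary schedules, and an output-feedback version.

The analysis follows the scalar signal that is sampled and makes no quantitative use of the norm of the state. As in finite dimensions, the return difference of the loop is the ratio of the closed-loop and open-loop characteristic functions. It is large only at frequencies far below the sampling frequency, and near that frequency it is close to $\exp(\kappa/\sqrt{s})$. The classical aliasing formula (see \cite{BMMF}) then reduces the problem to one explicit function, whose zeros we locate. For arbitrary schedules we use a small-gain argument for the supremum of the holding error, as in \cite{KK,EKK}. The difference is that we estimate the change of the feedback over one interval directly from the impulse response of the loop.

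\textit{Notation:} The norm and inner product of $L^2(0,1)$ are $\Vert\cdot\Vert$ and $\langle\cdot,\cdot\rangle$, and $u[t]=u(\cdot,t)$. Square roots are principal. The letter $C$ denotes absolute constants, which may change from line to line. The letters $M$ and $\eta$ denote positive constants that may depend on the plant and the design parameters, but not on the initial state.

\section{Preliminaries and Continuous-time Backstepping Control}
Consider the boundary control system
\begin{align}
u_t(x,t)&=u_{xx}(x,t)+\lambda(x)u(x,t),\quad x\in(0,1),\label{p1}\\
u(0,t)&=0,\qquad \cB u[t]=U(t),\label{p2}
\end{align}
where $\lambda\in C^1([0,1])$ is real and
\begin{equation*}
\cB f=(1-\theta)f(1)+\theta f'(1),\qquad\theta\in[0,1].
\end{equation*}
The actuation is of Dirichlet type for $\theta=0$, of Neumann type for $\theta=1$, and of Robin type otherwise. The state space is $X=L^2(0,1)$ if $\theta=0$ and $X=\{f\in H^1(0,1):f(0)=0\}$ if $\theta>0$. If $U$ is piecewise constant with update times $t_j\to\infty$, there is a unique solution, which is continuous in $L^2(0,1)$ and classical between updates \cite[Cor.~2.2]{KK}.

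\begin{prop}[\cite{SK04}]\label{pr1}
For every $c\ge0$ there is a $C^2$ function $K$ on $0\le r\le x\le1$ with
\begin{equation*}
K_{xx}-K_{rr}=(\lambda(r)+c)K,\qquad K(x,0)=0,\qquad K(x,x)=-\frac12\int_0^x(\lambda(r)+c)\,dr .
\end{equation*}
Put $(Kf)(x)=\int_0^xK(x,r)f(r)dr$. Then $(I-K)^{-1}=I+L$, where $L$ is a Volterra operator with a $C^2$ kernel and $L(x,0)=0$. For $f\in H^2(0,1)$ with $f(0)=0$,
\begin{equation}\label{inter}
(\partial_x^2-c)(I-K)f=(I-K)(\partial_x^2+\lambda)f .
\end{equation}
\end{prop}

Define
\begin{equation}\label{kap}
\kappa=-K(1,1)=\frac12\int_0^1(\lambda(x)+c)\,dx .
\end{equation}
The backstepping feedback is $y(t)=\cK u[t]$, where
\begin{equation*}
\cK f=\cB(Kf)=-\theta\kappa f(1)+\int_0^1\big((1-\theta)K(1,r)+\theta K_x(1,r)\big)f(r)\,dr .
\end{equation*}
The functional $\cK$ is bounded on $X$. The state $w=(I-K)u$ satisfies
\begin{equation}\label{targ}
w_t=w_{xx}-cw,\qquad w(0,t)=0,\qquad \cB w[t]=d(t):=U(t)-y(t).
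\end{equation}
The continuous-time law $U=y$ gives $d=0$. Its sample-and-hold implementation is
\begin{equation}\label{zoh}
U(t)=y(t_j),\qquad t\in[t_j,t_{j+1}),\qquad 0=t_0<t_1<\cdots,\quad t_j\to\infty .
\end{equation}

A closed loop is \textit{globally exponentially stable (GES)} if $\Vert u[t]\Vert_X\le Me^{-\eta t}\Vert u[0]\Vert_X$ for all $u[0]\in X$ and $t\ge0$. The MASP $h_p$ is the supremum of all $h_0$ such that \eqref{p1}, \eqref{p2}, \eqref{zoh} with $t_j=jh$ is GES for every $h\le h_0$. The MASP $h_a$ is defined in the same way, with GES required uniformly over all schedules with $t_{j+1}-t_j\le h_0$. Clearly $h_a\le h_p$.

\begin{ass}\label{a1}
We have $\kappa>0$, and one of the following holds:
\begin{enumerate}
\item[(i)] $\lambda\ge0$ is constant and $c\ge0$ is arbitrary;
\item[(ii)] $0\le\lambda(x)\le c$ for all $x\in[0,1]$.
\end{enumerate}
\end{ass}

\begin{rmk}\rm
Case (i) includes the classical design $c=0$. Case (ii) can be met for any $\lambda\ge0$ by the choice of $c$, and it places no bound on $\lambda'$. In both cases $\max\lambda\le2\kappa$ and $c\le2\kappa$. For a diffusion coefficient $\epsilon$ and a domain $(0,l)$, a change of scale replaces $1/\kappa^2$ in the sampling periods below by $4\epsilon/(\int_0^l(\lambda+c)dx)^2$. \hfill$\square$
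\end{rmk}

\section{Sampled-Data Control and Periodic Event-triggered Control (PETC)}

\subsection{Periodic Sampling and PETC}
Fix a period $h>0$ and a threshold $\sigma\ge0$, and write $y_j=y(jh)$. We apply $U(t)=U_j$ on $[jh,(j+1)h)$, where $U_0=y_0$ and
\begin{equation}\label{petc}
U_j=\begin{cases}y_j,&\text{if }|y_j-U_{j-1}|>\sigma|y_j|,\\ U_{j-1},&\text{otherwise.}\end{cases}
\end{equation}
The trigger uses only the scalar feedback signal, and events are at least $h$ apart. For $\sigma=0$ we recover periodic sampling.

To define the critical constant, let
\begin{equation}\label{Psi}
\Psi(\alpha)=\frac4\pi\sum_{m=1,3,5,\dots}\frac1m\,e^{\alpha/\sqrt m}\sin\frac{\alpha}{\sqrt m}.
\end{equation}
This function is strictly increasing on $[0,1]$. Section \ref{num} shows that $\Psi(\alpha^*)=1$ for some $\alpha^*\in(0.360,0.361)$. We put
\begin{equation*}
\gamma^*=2\pi(\alpha^*)^2\approx0.815 .
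\end{equation*}

\begin{thme}[Results under periodic sampling and PETC]\label{t1}
Consider \eqref{p1}, \eqref{p2}, \eqref{petc} under Assumption \ref{a1}.
\begin{enumerate}
\item[R1:] For every $\gamma\in(0,\gamma^*)$ there are $\kappa_0,\sigma_0>0$, depending only on $\gamma$, such that the closed loop is GES whenever $\kappa\ge\kappa_0$, $h\le\gamma/\kappa^2$, and $\sigma\le\sigma_0$.
\item[R2:] For every $\gamma\in(\gamma^*,1]$ there is $\kappa_0$, depending only on $\gamma$, such that the closed loop has an exponentially growing solution whenever $\kappa\ge\kappa_0$, $\gamma/\kappa^2\le h\le1/\kappa^2$, and $\sigma\le1$.
\item[R3:] Consequently, $\kappa^2h_p\to\gamma^*$ as $\kappa\to\infty$, uniformly in $\lambda$, $c$, and $\theta$.
\end{enumerate}
\end{thme}
\noindent The proof is given in Appendix-B. It rests on two lemmas from Appendix-A.

\begin{rmk}\rm
While the input is held, the future values $y_j$ are determined by the state at the last event. The next event time of \eqref{petc} can therefore be computed in advance, which gives a self-triggered implementation. Extra updates on the grid may be added at will, since the proof of R1 uses only $|U_j-y_j|\le\sigma|y_j|$. \hfill$\square$
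\end{rmk}

\subsection{Arbitrary Sampling Schedules}
\begin{thme}[Results under arbitrary schedules]\label{t2}
Consider \eqref{p1}, \eqref{p2}, \eqref{zoh} with $t_{j+1}-t_j\le h$ for all $j$. The closed loop is GES, with constants independent of the schedule, in each of the following cases:
\begin{enumerate}
\item[R1:] Assumption \ref{a1}(i) holds and
\begin{equation*}
h<\frac{\pi}{16\kappa^2}=\frac{\pi}{4(\lambda+c)^2}.
\end{equation*}
\item[R2:] Assumption \ref{a1} holds, $\kappa\ge1$, and $\big(4/\sqrt\pi+C\kappa^{-1/4}\big)\kappa\sqrt h<1$, where $C$ is an absolute constant.
\end{enumerate}
In particular, $\pi/16-o(1)\le\kappa^2h_a\le\gamma^*+o(1)$ as $\kappa\to\infty$ under Assumption \ref{a1}.
\end{thme}
\noindent The proof is given in Appendix-C.

\subsection{Output Feedback with Sampled Measurements}
Let $\theta=0$ and $k=K(1,\cdot)$. Suppose that one boundary flux is measured at times $0<s_0<s_1<\cdots$, with $s_i\to\infty$. We use the backstepping observer \cite{SK05} with a held innovation:
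\begin{equation}\label{obs}
\hat u_t=\hat u_{xx}+\lambda\hat u+J_i(x)\ \text{ on }[s_i,s_{i+1}),\qquad \hat u(0,t)=0,\qquad\hat u(1,t)=U(t).
\end{equation}
There is no injection before $s_0$. With $\tilde u=u-\hat u$, we take
\begin{equation*}
J_i(x)=k(x)\,\tilde u_x(1,s_i)\qquad\text{or}\qquad J_i(x)=-\bar k(1-x)\,\tilde u_x(0,s_i)
\end{equation*}
for a collocated or an anti-collocated sensor, respectively. Here $\bar k$ is the gain for the reflected coefficient $\lambda(1-x)$. Fluxes are read as left limits in time.

\begin{thme}[Results under output feedback]\label{t3}
Let $\theta=0$ and let Assumption \ref{a1} hold.
\begin{enumerate}
\item[R1:] For either sensor, Theorem \ref{t1} with $\sigma=0$ and Theorem \ref{t2} hold for the error $\tilde u$ on $t\ge s_0$, with the schedule $\{s_i\}$ and the state space $H^2(0,1)\cap H^1_0(0,1)$.
\item[R2:] Generate $U$ by \eqref{zoh} or \eqref{petc} with $\cK\hat u[t]$ in place of $y(t)$. Suppose that the measurement schedule and the input rule each satisfy R1 of Theorem \ref{t1} or one of the conditions of Theorem \ref{t2}. Then, with $M$ depending also on $s_0$,
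\begin{equation*}
\Vert u[t]\Vert+\Vert\hat u[t]\Vert\le Me^{-\eta t}\big(\Vert u[0]\Vert+\Vert\hat u[0]\Vert\big).
\end{equation*}
The two clocks need not be synchronized.
\end{enumerate}
\end{thme}
\noindent The proof is given in Appendix-D.

\subsection{The Role of the Target Damping}
Suppose $0\le\lambda\le\Lambda$. For $c=\Lambda$, Theorem \ref{t1} gives a MASP of order $\Lambda^{-2}$ for every profile. The next result shows that a damping of order $\Lambda$ is necessary for such a guarantee.

\begin{thme}[Weak damping]\label{t4}
Let $\theta=0$. For every sufficiently large $\Lambda$ there is a smooth $\lambda$ with $0\le\lambda\le\Lambda$ such that $h_p\le\exp(-\sqrt\Lambda/25)$ for all $c\in[0,\Lambda/100]$.
\end{thme}
\noindent The proof is given in Appendix-E.

\section{Numerical Illustration}\label{num}
The numbers in this section are evaluations of the formulas above, not simulations. For $0\le v\le0.4$, Taylor's theorem gives
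\begin{equation*}
-v^5/14\le e^v\sin v-(v+v^2+v^3/3)\le0 .
\end{equation*}
Over odd $m$, the sums of $m^{-3/2}$, $m^{-2}$, $m^{-5/2}$, and $m^{-7/2}$ are $1.68876$, $1.23370$, $1.10434$, and $1.02714$ to five decimals. Hence
\begin{equation*}
\tfrac\pi4\Psi(0.360)<0.7851<\tfrac\pi4<0.7872<\tfrac\pi4\Psi(0.361).
\end{equation*}
This proves $0.360<\alpha^*<0.361$ and $0.814<\gamma^*<0.819$. Further terms of the series give $\gamma^*\approx0.8153$.

Take the example of \cite{EKK}, with $\theta=0$, $\lambda=\pi^2$, and $c=1$, so that $\kappa\approx5.43$. By R1 of Theorem \ref{t2}, every schedule with gaps at most $6.6\times10^{-3}$ is stabilizing. This is more than $6000$ times the period $9.96\times10^{-7}$ quoted in the Introduction, for the same feedback and the same class of schedules. The leading term of the periodic limit is $\gamma^*/\kappa^2\approx2.8\times10^{-2}$. This last value is asymptotic and is not certified at such a small $\kappa$.

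\section{Conclusions}
We have determined the asymptotic MASP of backstepping for reaction-diffusion PDEs under periodic sampling, for Dirichlet, Neumann, and Robin actuation. It equals $(\gamma^*+o(1))/\kappa^2$, and PETC and sampled observers obey the same limit. For arbitrary schedules we have found the order but not the constant, which lies between $\pi/16$ and $\gamma^*$. For variable coefficients bounded by $\Lambda$, the worst-case MASP is polynomial at $c=\Lambda$ and exponentially small for $c\le\Lambda/100$. We have not located the transition. Our results concern the admissible periods and thresholds, and they do not bound the overshoot $M$ uniformly in $\kappa$.

\section*{Appendix}

\noindent\textbf{A. The Transfer Function of the Loop}

Let $\omega_n^2$ and $\nu_n$, $n\ge1$, be the eigenvalues of $-\partial_x^2$ and $-\partial_x^2-\lambda$ with the conditions $f(0)=\cB f=0$. They are simple, and $\pi(n-\frac12)\le\omega_n\le\pi n$. Put $\mu_n=\omega_n^2+c$. For a bounded real function $q$, let $\varphi_q(\cdot;s)$ solve
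\begin{equation*}
\varphi''=(s+q)\varphi,\qquad\varphi(0)=0,\qquad\varphi'(0)=1,
\end{equation*}
and put $\Delta_q(s)=\cB\varphi_q(\cdot;s)$. Define
\begin{equation*}
S(s)=\frac{\Delta_{-\lambda}(s)}{\Delta_c(s)},\qquad S_\infty(s)=e^{-\kappa/\sqrt s}.
\end{equation*}
The numerator of $S$ vanishes exactly at the points $-\nu_n$, and the denominator at the points $-\mu_n$.

\begin{lem}\label{l1}
There are isomorphisms $u\mapsto(x_n)$ and $u\mapsto(w_n)$ of $X$ onto $\ell^2$ under which \eqref{p1}, \eqref{p2} takes the two forms
\begin{align}
\dot x_n&=-\nu_nx_n+b_nU,& y&=\sum_nk_nx_n,&\sum_n\frac{k_nb_n}{s+\nu_n}&=1-\frac1{S(s)},\label{f1}\\
\dot w_n&=-\mu_nw_n+\beta_nd,& y&=\sum_n\ell_nw_n,&\sum_n\frac{\ell_n\beta_n}{s+\mu_n}&=S(s)-1,\label{f2}
\end{align}
where $d=U-y$, $|b_n|+|\beta_n|\le Mn$, and $|k_n|+|\ell_n|\le M/n$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{l1}.} Let $e_n$ be orthonormal eigenfunctions for $\nu_n$. Since $\cB e_n=0$, we can write $(e_n(1),e_n'(1))=\tau_n(\theta,\theta-1)$. Green's formula gives
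\begin{equation*}
\tfrac{d}{dt}\langle u,e_n\rangle=-\nu_n\langle u,e_n\rangle+\tau_nU,\qquad (s+\nu_n)\langle\varphi_{-\lambda},e_n\rangle=\tau_n\Delta_{-\lambda}(s).
\end{equation*}
We use the standard Sturm--Liouville asymptotics $e_n=\pm\sqrt2\sin(\omega_nx)+O(1/n)$ and $e_n'=O(n)$. If $\theta=0$, then $\tau_n=O(n)$ and $\cK e_n=O(1/n)$, and we take $x_n=\langle u,e_n\rangle$. If $\theta>0$, then $\tau_n$ and $\cK e_n$ are bounded and $X$ is the form domain of the operator, so we take $x_n=n\langle u,e_n\rangle$.

In both cases $k_nb_n=\tau_n\cK e_n$, and the last sum in \eqref{f1} equals $\cK\varphi_{-\lambda}/\Delta_{-\lambda}$. By \eqref{inter} and $K(0,0)=0$, we have $(I-K)\varphi_{-\lambda}=\varphi_c$. Applying $\cB$ gives
\begin{equation*}
\cK\varphi_{-\lambda}=\Delta_{-\lambda}-\Delta_c ,
\end{equation*}
which proves \eqref{f1}.

The operator $I-K$ is an isomorphism of $X$. Also $y=\cL w$, where $\cL f=\cK(I+L)f=\cB(Lf)$ has the same form as $\cK$. We apply the same argument to \eqref{targ}. The last sum in \eqref{f2} is then $\cL\varphi_c/\Delta_c=\cK\varphi_{-\lambda}/\Delta_c=S-1$. \hfill$\blacksquare$

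\begin{lem}\label{l2}
There is an absolute $\varepsilon\in(0,\frac12]$ such that the following hold on $\Sigma=\{s\ne0:\re s\ge-\varepsilon|s|\}$.
\begin{enumerate}
\item[(a)] If $\Lambda\ge1$ bounds $|\lambda|$ and $c$, and $|s|\ge4\Lambda$, then a branch of the logarithm satisfies
\begin{equation}\label{asy}
\Big|\log S(s)+\frac{\kappa}{\sqrt s}\Big|\le C\Big(\frac{\Lambda}{|s|}+\frac{\Lambda^2}{|s|^{3/2}}\Big).
\end{equation}
\item[(b)] If Assumption \ref{a1} holds and $\kappa\ge1$, then
\begin{equation}\label{key}
|S(s)|\le C,\qquad|S(s)-S_\infty(s)|\le C\kappa^{3/4}|s|^{-1/2}.
\end{equation}
\end{enumerate}
\end{lem}

\noindent\textbf{Proof of Lemma \ref{l2}.} For any $\varepsilon\le\frac12$, $s\in\Sigma$, and $x\ge0$, we have $|s+x|\ge(|s|+x)/2$ and $\re\sqrt s\ge|s|^{1/2}/2$. With $r=\sqrt s$,
\begin{equation}\label{D0}
\Delta_0(s)=\frac{e^r}{2}\Big(\theta+\frac{1-\theta}{r}\Big)(1+\varrho e^{-2r}),\qquad\varrho=\frac{\theta r-(1-\theta)}{\theta r+(1-\theta)},\qquad|\varrho|\le1 .
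\end{equation}

(a) Let $|q|\le\Lambda$. For $0\le t\le1$, let $G_t$ be the Green's function of $s+tq-\partial_x^2$ with the conditions $f(0)=\cB f=0$. It exists by a Neumann series, because $G_0$ has operator norm at most $2/|s|\le1/(2\Lambda)$. Variation of parameters gives
\begin{equation*}
\frac{d}{dt}\log\Delta_{tq}(s)=\int_0^1q(x)G_t(x,x)\,dx .
\end{equation*}
The normalized eigenfunctions of $-\partial_x^2$ are bounded by $\sqrt2$. The Neumann series therefore yields
\begin{equation*}
|G_t(x,x)-G_0(x,x)|\le2\Lambda\Vert G_0(x,\cdot)\Vert^2\le C\Lambda\sum_n(|s|+\omega_n^2)^{-2}\le C\Lambda|s|^{-3/2}.
\end{equation*}
Moreover,
\begin{equation*}
G_0(x,x)=\frac{(1-e^{-2rx})(1+\varrho e^{-2r(1-x)})}{2r(1+\varrho e^{-2r})},\qquad\text{so}\qquad\int_0^1\Big|G_0(x,x)-\frac1{2r}\Big|dx\le\frac C{|s|}.
\end{equation*}
Thus $\log(\Delta_q/\Delta_0)$ differs from $\int_0^1q\,dx/(2\sqrt s)$ by at most the right side of \eqref{asy}. We apply this to $q=-\lambda$ and $q=c$ and subtract.

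(b) We first bound $S$ in case (ii). By the min-max principle, $\mu_n-\nu_n\in[c,2c]$ and $\mu_n+\nu_n\ge2\omega_n^2$. The functions $\Delta_q$ are entire of order $1/2$ with simple zeros, and $S(s)\to1$ as $s\to+\infty$ by (a). Hadamard's theorem gives
\begin{equation*}
S(s)=\prod_n\frac{s+\nu_n}{s+\mu_n},\qquad\Big|\frac{s+\nu_n}{s+\mu_n}\Big|^2=1-\frac{(\mu_n-\nu_n)(\mu_n+\nu_n+2\re s)}{|s+\mu_n|^2}.
\end{equation*}
Put $\rho=|s|+c$. Then $\rho\ge\kappa\ge1$, and
\begin{equation*}
\log|S(s)|^2\le-2c\sum_n\frac{\omega_n^2}{(\rho+\omega_n^2)^2}+16\varepsilon c\sum_n\frac{\rho}{(\rho+\omega_n^2)^2}.
\end{equation*}
The first sum is at least $\rho^{-1/2}/C$, as the terms $\sqrt\rho\le n\le2\sqrt\rho$ show. The second is at most $C\rho^{-1/2}$. A sufficiently small absolute $\varepsilon$ therefore gives $|S|\le1$ on $\Sigma$.

In case (i), $S(s)=\Delta_0(z-2\kappa)/\Delta_0(z)$ with $z=s+c\in\Sigma$. Let
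\begin{equation*}
W(z)=\big(\theta+(1-\theta)(1+|z|)^{-1/2}\big)e^{\re\sqrt z}.
\end{equation*}
Then $|\Delta_0|\le CW$ on $\mathbb C$ and $|\Delta_0|\ge W/C$ on $\Sigma$. The lower bound follows from \eqref{D0} for $|z|\ge1$. For $|z|\le1$ it follows by compactness in $(z,\theta)$, since $\Delta_0$ has no zero there. Hence
\begin{equation*}
|S(s)|\le C\max\Big\{1,\Big(\frac{1+|z|}{1+|z-2\kappa|}\Big)^{1/2}\Big\}\exp\big(\re\sqrt{z-2\kappa}-\re\sqrt z\big).
\end{equation*}
The exponent is nonpositive, because $2(\re\sqrt z)^2=|z|+\re z$. If $|z-2\kappa|\ge|z|/2$, the maximum is at most $\sqrt2$. Otherwise $|\arg z|<\pi/6$, and the exponent is at most $(2^{-1/2}-\cos\frac\pi{12})|z|^{1/2}\le-|z|^{1/2}/4$. In either case $|S|\le C$.

Finally, $|S_\infty|\le1$ on $\Sigma$. For $|s|\le8\kappa^{3/2}$, the second bound in \eqref{key} follows from the first. For $|s|\ge8\kappa^{3/2}$, we use \eqref{asy} with $\Lambda=2\kappa$. Its right side is then bounded, and it is at most $C\kappa^{1/2}|s|^{-1/2}$. This completes the proof of Lemma \ref{l2}. \hfill$\blacksquare$

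\medskip
\noindent\textbf{B. Proof of Theorem \ref{t1}}

Write $x^j=(x_n(jh))_n$ and $k^\top x=\sum_nk_nx_n$. By \eqref{f1}, $x^{j+1}=\Phi x^j+\Gamma U_j$, where
\begin{equation*}
\Phi=\operatorname{diag}(e^{-\nu_nh}),\qquad\Gamma_n=b_n\frac{1-e^{-\nu_nh}}{\nu_n}.
\end{equation*}
The quotient is read as $h$ if $\nu_n=0$. We have $\Gamma\in\ell^2$, and $A_h=\Phi+\Gamma k^\top$ is compact. Put
\begin{equation*}
D(z)=1-k^\top(z-\Phi)^{-1}\Gamma .
\end{equation*}
On $\Pi=\{p:\re p\ge0,\ |\im p|\le\pi\}$, let $p_m=p+2\pi im$, and note that $|p_m|\ge\pi|m|$. Define
\begin{equation}\label{EF}
\begin{split}
H(p)&=\frac{1-e^{-p}}p,\qquad E(p)=1-H(p)+(1-e^{-p})\sum_{m\ne0}\frac{S(p_m/h)^{-1}-1}{p_m},\\
F(p)&=H(p)+S(p/h)E(p).
\end{split}
\end{equation}
We need two further lemmas. The first does not use Assumption \ref{a1}.

\begin{lem}\label{l3}
A number $z$ with $|z|\ge1$ is an eigenvalue of $A_h$ if and only if it is not an eigenvalue of $\Phi$ and $D(z)=0$. Moreover, $F(p)=S(p/h)D(e^p)$ for $p\in\Pi$ whenever $e^p$ is not an eigenvalue of $\Phi$.
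\end{lem}

\noindent\textbf{Proof of Lemma \ref{l3}.} If $z-\Phi$ is invertible, the only possible eigenvector is $(z-\Phi)^{-1}\Gamma$, and it is one exactly when $D(z)=0$. Now let $z=e^{-\nu_nh}\ge1$. The function $1/S$ has a pole at $-\nu_n\ge0$, so $k_nb_n\ne0$ by \eqref{f1}. If $A_hx=zx$, the $n$th component gives $k^\top x=0$. Then $\Phi x=zx$, so $x$ is a multiple of the $n$th unit vector. Since $k_n\neq0$, we get $x=0$.

The expansion $\frac12\coth(p/2)=\sum_m1/p_m$, summed symmetrically, gives for real $\nu$
\begin{equation*}
\frac{1-e^{-\nu h}}{\nu(e^p-e^{-\nu h})}=(1-e^{-p})\sum_{m\in\mathbb Z}\frac1{p_m(p_m/h+\nu)} .
\end{equation*}
Take $\nu=\nu_n$, multiply by $k_nb_n$, and sum over $n$. The double series converges absolutely, because $k_nb_n$ is bounded and $\sum_n|p_m/h+\nu_n|^{-1}=O(|m|^{-1/2})$. By \eqref{f1},
\begin{equation*}
D(e^p)=1+(1-e^{-p})\sum_{m\in\mathbb Z}\frac{S(p_m/h)^{-1}-1}{p_m}.
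\end{equation*}
We multiply by $S(p/h)$ and separate the term $m=0$. The point $p=0$ follows by continuity. \hfill$\blacksquare$

For $0\le a\le1$, let $E_a$ and $F_a$ be given by \eqref{EF} with $S(p/h)$ replaced throughout by $e^{-a/\sqrt p}$, and set $F_a(0)=1$. Put
\begin{equation*}
D_a(p)=e^{a/\sqrt p}F_a(p)=1+(1-e^{-p})\sum_{m\in\mathbb Z}\frac{e^{a/\sqrt{p_m}}-1}{p_m}.
\end{equation*}

\begin{lem}\label{l4}
We have $D_a(i\pi)=1-\Psi(a/\sqrt{2\pi})$. If $0<\gamma<\gamma^*$, then $|F_a(p)|$ has a positive lower bound over $p\in\Pi$ and $0\le a\le\sqrt\gamma$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{l4}.} Let $a>0$, $0<\xi\le\pi$, and $\xi_m=\xi+2\pi m$. By the expansion of $\coth$,
\begin{equation*}
D_a(i\xi)=(1-e^{-i\xi})P(\xi),\qquad P(\xi)=\frac12+\sum_m\frac{e^{a/\sqrt{i\xi_m}}}{i\xi_m},
\end{equation*}
with symmetric summation. For $\xi_m>0$, the $m$th term equals $-e^v(\sin v+i\cos v)/\xi_m$ with $v=a/\sqrt{2\xi_m}$. For $\xi_m<0$, it is the conjugate of this expression at $|\xi_m|$. At $\xi=\pi$ the imaginary parts cancel, and we obtain the formula for $D_a(i\pi)$.

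Let $f(\xi)=e^v\cos v/\xi$ with $v=a/\sqrt{2\xi}$. Then
\begin{equation*}
\im P(\xi)=-\sum_{j\ge0}\big(f(\xi+2\pi j)-f(2\pi-\xi+2\pi j)\big).
\end{equation*}
We have $f=2v^2e^v\cos v/a^2$. Its logarithmic derivative in $v$ is $2/v+1-\tan v$, which is positive on $(0,1]$. So $f$ is strictly decreasing for $\xi\ge a^2/2$, and $\im P(\xi)<0$ for $a^2/2\le\xi<\pi$.

If $0<\xi<a^2/2$, the term $m=0$ of $P$ has modulus greater than $2e$. For $m\neq0$ we have $|e^{a/\sqrt{i\xi_m}}-1|\le2(\pi|m|)^{-1/2}$. The remaining part of $P$ therefore has modulus at most
\begin{equation*}
\frac12+\Big|\frac12\cot\frac\xi2-\frac1\xi\Big|+2\sum_{m\ne0}(\pi|m|)^{-3/2}\le\frac12+\frac1\pi+1.9<2e .
\end{equation*}
Thus $P(\xi)\ne0$ for $0<\xi<\pi$. If $a^2<\gamma^*$, then $D_a(i\pi)>0$ as well. Negative $\xi$ are covered by conjugation.

Since $|E_a(p)|\le C\min\{1,|p|\}$, we have $F_a(p)\to1$ as $p\to0$. Also $F_a(p)\to1$ as $\re p\to\infty$. Both limits are uniform in $a\in[0,1]$. The function $D_a$ is $2\pi i$-periodic, so it is an analytic function of $\zeta=e^{-p}$ in the unit disk. It is jointly continuous in $(a,\zeta)$ up to the circle, except at $\zeta=1$, and it has no zeros in a fixed neighborhood of that point. For $a^2<\gamma^*$ it has no zeros on the rest of the circle. By the argument principle, its number of zeros in the disk is constant for $0\le a<\sqrt{\gamma^*}$. This number is zero, because $D_0\equiv1$. The two uniform limits and compactness give the lower bound. \hfill$\blacksquare$

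We now prove Theorem \ref{t1}. Let $\kappa\ge3$ and $a=\kappa\sqrt h\le1$, so that $S_\infty(p/h)=e^{-a/\sqrt p}$. If $|p|\ge\pi$ and $\re p\geq0$, then $|p/h|\ge\pi\kappa^2\ge8\kappa$, and \eqref{asy} with $\Lambda=2\kappa$ gives
\begin{equation}\label{high}
\big|S(p/h)^{-1}-e^{a/\sqrt p}\big|\le C\kappa^{-1}|p|^{-1/2}.
\end{equation}
Applying this to $p_m$, $m\ne0$, we get $|E|\le C\min\{1,|p|\}$ and $|E-E_a|\le C/\kappa$ on $\Pi$. By \eqref{key}, $|S(p/h)-e^{-a/\sqrt p}|\le C\kappa^{-1/4}|p|^{-1/2}$. Therefore
\begin{equation}\label{conv}
\sup_{p\in\Pi}|F(p)-F_a(p)|\le C\kappa^{-1/4}.
\end{equation}

To prove R1, let $a^2\le\gamma<\gamma^*$. By Lemma \ref{l4} and \eqref{conv}, there are $\kappa_0$ and $f_0>0$, depending only on $\gamma$, such that $|F|\ge f_0$ on $\Pi$ for $\kappa\ge\kappa_0$. By Lemma \ref{l3}, the compact operator $A_h$ has spectral radius less than one. With $d_j=U_j-y_j$, the rule \eqref{petc} gives
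\begin{equation}\label{disc}
x^{j+1}=A_hx^j+\Gamma d_j,\qquad|d_j|\le\sigma|y_j| .
\end{equation}
The transfer function from $d_j$ to $y_j$ is
\begin{equation*}
T(z)=k^\top(z-A_h)^{-1}\Gamma=\frac1{D(z)}-1=\frac{S(p/h)}{F(p)}-1,\qquad z=e^p .
\end{equation*}
By \eqref{key}, $|T|\le1+C/f_0$ on $|z|=1$. Put $\sigma_0=\frac14(1+C/f_0)^{-1}$, and let $\sigma\le\sigma_0$. Choose $r<1$ above the spectral radius and so close to one that $\sigma|T|\le\frac12$ on $|z|=r$. Parseval's identity and causality give, for every $N$,
\begin{equation*}
\Big(\sum_{j\le N}r^{-2j}d_j^2\Big)^{1/2}\le M\Vert x^0\Vert_{\ell^2}+\frac12\Big(\sum_{j\le N}r^{-2j}d_j^2\Big)^{1/2}.
\end{equation*}
So $d_j$ decays exponentially, and by \eqref{disc} so does $x^j$. On $[jh,(j+1)h]$, \eqref{f1} bounds the norm of the state by $M(\Vert x^j\Vert_{\ell^2}+|U_j|)$. This proves R1.

To prove R2, let $\gamma^*<\gamma\le a^2\le1$. By Lemmas \ref{l3} and \ref{l4}, \eqref{high}, and \eqref{conv},
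\begin{equation*}
D(-1)\le1-\Psi\big(\sqrt{\gamma/(2\pi)}\big)+C\kappa^{-1/4},
\end{equation*}
which is negative for large $\kappa$. The function $D$ is real and continuous on $(-\infty,-1]$ and tends to $1$ at $-\infty$. It therefore has a zero $z<-1$. Under periodic sampling, the eigenvector $(z-\Phi)^{-1}\Gamma$ produces $y_j=z^j$. Since $|y_j-y_{j-1}|>|y_j|$, the rule \eqref{petc} triggers at every step for each $\sigma\le1$, and it produces the same growing solution. Statement R3 follows from R1 and R2 with $\sigma=0$. This completes the proof of Theorem \ref{t1}. \hfill$\blacksquare$

\medskip
\noindent\textbf{C. Proof of Theorem \ref{t2}}

Let $g(t)=\sum_n\ell_n\beta_ne^{-\mu_nt}$ for $t>0$, and $g(t)=0$ otherwise. Its Laplace transform is $S-1$, and $|g(t)|\le M(1+t^{-1/2})e^{-\mu_1t}$. Define
\begin{equation*}
\Omega(\delta)=\int_0^\infty|g(t)-g(t-\delta)|\,dt .
\end{equation*}
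We first show that $\sup_{0\le\delta\le h}\Omega(\delta)<1$ implies GES.

By \eqref{f2}, $y(t)=y^0(t)+\int_0^tg(t-r)d(r)dr$, where $|y^0(t)|\le Me^{-\mu_1t}\Vert u[0]\Vert_X$. For $t\in[t_j,t_{j+1})$ and $\delta=t-t_j$, it follows that
\begin{equation}\label{hold}
d(t)=y^0(t_j)-y^0(t)+\int_0^t\big(g(t-r-\delta)-g(t-r)\big)d(r)\,dr .
\end{equation}
By the bound on $g$, we can choose $\eta\in(0,\mu_1)$ so small that
\begin{equation*}
\Omega_\eta:=\sup_{0\le\delta\le h}\int_0^\infty e^{\eta t}|g(t)-g(t-\delta)|\,dt<1 .
\end{equation*}
Then $e^{\eta t}|d(t)|\le M\Vert u[0]\Vert_X+\Omega_\eta\sup_{r\le t}e^{\eta r}|d(r)|$. The supremum is finite because $y$ is continuous. Hence $|d(t)|\le Me^{-\eta t}\Vert u[0]\Vert_X$, and \eqref{f2} gives
\begin{equation*}
|w_n(t)|\le e^{-\mu_nt}|w_n(0)|+\frac{M|\beta_n|}{\mu_n-\eta}e^{-\eta t}\Vert u[0]\Vert_X .
\end{equation*}
The sequence $\beta_n/(\mu_n-\eta)$ is square summable. This proves GES, with constants independent of the schedule.

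To prove R1, we bound $\ell_n\beta_n$, which is the residue of $S(s)=\Delta_0(s-\lambda)/\Delta_0(s+c)$ at $s=-\mu_n$. For $v>0$, we have $\Delta_0(-v^2)=A(v)\sin\phi(v)$, where
\begin{equation*}
A(v)=\sqrt{\theta^2+(1-\theta)^2/v^2},\qquad\phi(v)=v+\arctan\frac{\theta v}{1-\theta}.
\end{equation*}
The arctangent is read as $\pi/2$ if $\theta=1$. The function $A$ is nonincreasing, $\phi$ is increasing and concave, and $\phi(\omega_n)=n\pi$. With $v_n=\sqrt{\omega_n^2+2\kappa}$,
\begin{equation*}
|\ell_n\beta_n|=\frac{2\omega_nA(v_n)|\sin\phi(v_n)|}{A(\omega_n)\phi'(\omega_n)}\le2\omega_n(v_n-\omega_n)\le2\kappa .
\end{equation*}
A single exponential $e^{-\mu t}$ contributes $2\int_0^\delta e^{-\mu t}dt$ to $\Omega(\delta)$. By Poisson summation,
\begin{equation*}
\sum_ne^{-\mu_nt}\le\sum_{n\ge1}e^{-\pi^2(n-1/2)^2t}=\frac1{2\sqrt{\pi t}}\sum_{j\in\mathbb Z}(-1)^je^{-j^2/t}\le\frac1{2\sqrt{\pi t}} .
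\end{equation*}
Thus $\Omega(\delta)\le4\kappa\sqrt{\delta/\pi}$, which proves R1.

To prove R2, write $g=g_\infty+g_1$, where the two terms have the transforms $S_\infty-1$ and $S-S_\infty$. The function $S_\infty-1$ is bounded in the slit plane and vanishes at infinity. Folding the inversion contour onto the negative axis gives
\begin{equation*}
g_\infty(t)=-\frac1\pi\int_0^\infty e^{-vt}\sin(\kappa/\sqrt v)\,dv .
\end{equation*}
Its contribution to $\Omega(\delta)$ is at most
\begin{equation*}
\frac{2\kappa}\pi\int_0^\infty(1-e^{-v\delta})v^{-3/2}dv=4\kappa\sqrt{\delta/\pi}.
\end{equation*}
For $g_1$, we invert along the two boundary rays of $\Sigma$. By \eqref{key}, $|g_1(t)|\le C\kappa^{3/4}t^{-1/2}$ and $|g_1'(t)|\le C\kappa^{3/4}t^{-3/2}$. Its contribution is therefore at most
\begin{equation*}
2\int_0^{2\delta}|g_1|\,dt+\delta\int_\delta^\infty|g_1'|\,dt\le C\kappa^{3/4}\sqrt\delta .
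\end{equation*}
This proves R2. The last assertion follows from R2, Theorem \ref{t1}, and $h_a\le h_p$. This completes the proof of Theorem \ref{t2}. \hfill$\blacksquare$

\medskip
\noindent\textbf{D. Proof of Theorem \ref{t3}}

The proofs in Appendices B and C use the system only through Lemma \ref{l1} and the function $S$. For R1 it is therefore enough to put the error in the forms \eqref{f1} and \eqref{f2}. For the collocated sensor, put $\tilde y=-\tilde u_x(1,t)$ and $V(t)=\tilde y(s_i)$ on $[s_i,s_{i+1})$. Then
\begin{equation*}
\tilde u_t=\tilde u_{xx}+\lambda\tilde u+k(x)V,\qquad\tilde u(0,t)=\tilde u(1,t)=0 .
\end{equation*}
Let $Y=H^2\cap H_0^1$. By smoothing, $\Vert\tilde u[s_0]\Vert_Y\le M\Vert\tilde u[0]\Vert$. The coefficients $\tilde x_n=\langle\tilde u,e_n\rangle$ satisfy
\begin{equation*}
\dot{\tilde x}_n=-\nu_n\tilde x_n+k_nV,\qquad\tilde y=\sum_nb_n\tilde x_n .
\end{equation*}
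The variables $n^2\tilde x_n$ identify $Y$ with $\ell^2$ and give \eqref{f1}, with the same products $k_nb_n$.

Next, let $\tilde w=(I+L)^*\tilde u$. This map is an isomorphism of $Y$, since $K$ and $L$ are $C^2$ and vanish at $r=0$. It also satisfies $\tilde w_x(1)=\tilde u_x(1)$. Let $\psi_n=(I+L)\sqrt2\sin(n\pi\cdot)$. By \eqref{inter} and the definition of $\cL$,
\begin{equation*}
\psi_n''+\lambda\psi_n=-\mu_n\psi_n,\qquad\psi_n(0)=0,\qquad\psi_n(1)=\langle k,\psi_n\rangle=\ell_n .
\end{equation*}
Green's formula shows that the sine coefficients $\tilde w_n=\langle\tilde u,\psi_n\rangle$ of $\tilde w$ satisfy
\begin{equation*}
\dot{\tilde w}_n=-\mu_n\tilde w_n+\ell_n(V-\tilde y),\qquad\tilde y=\sum_n\beta_n\tilde w_n .
\end{equation*}
The variables $n^2\tilde w_n$ give \eqref{f2}. The reflection $x\mapsto1-x$ turns the anti-collocated error system into the collocated one, and it preserves $\kappa$ and Assumption \ref{a1}. This proves R1.

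Under the hypotheses of R2, the error $\tilde u$ does not depend on $U$, and R1 gives $|\cK\tilde u[t]|\le Me^{-\eta t}\Vert\tilde u[0]\Vert$. Under \eqref{zoh}, the right side of \eqref{hold} acquires the term $-\cK\tilde u[t_j]$. Under \eqref{petc}, the inequality in \eqref{disc} becomes
\begin{equation*}
|d_j|\le\sigma|y_j|+(1+\sigma)|\cK\tilde u[jh]| .
\end{equation*}
We decrease $\eta$ in Appendix-C, or move $r$ closer to one in Appendix-B. The new terms then only add $M\Vert\tilde u[0]\Vert$ to the right sides of the two small-gain inequalities. Hence $u$ and $\hat u=u-\tilde u$ satisfy the stated estimate. This completes the proof of Theorem \ref{t3}. \hfill$\blacksquare$

\medskip
\noindent\textbf{E. Proof of Theorem \ref{t4}}

We use a quarter-wave stack, as in a Bragg mirror. Let $N$ be the largest odd integer for which $\omega=(3N+2)\pi/4$ satisfies $1+4\omega^2\le\Lambda$. Then $N=2\sqrt\Lambda/(3\pi)+O(1)$.

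A cell consists of an interval of length $\pi/(2\omega)$ on which $\lambda=1+\omega^2$, followed by an interval of length $\pi/(4\omega)$ on which $\lambda=1+4\omega^2$. The interval $[0,1]$ is filled exactly by $N$ cells and one more interval of the first kind. For $\varphi''=(1-\lambda)\varphi$, each cell maps $(\varphi,\varphi')=(0,1)$ to $(0,-2)$, and the last interval maps $(0,1)$ to $(1/\omega,0)$. Hence $\Delta_{-\lambda}(1)=-2^N/\omega$. This value depends continuously on $\lambda\in L^1(0,1)$. We may therefore replace $\lambda$ by a smooth function with values in $[0,\Lambda]$ for which $\Delta_{-\lambda}(1)\le-2^{N-1}/\omega$.

Let $c\le\Lambda/100$ and $h=\exp(-\sqrt\Lambda/25)$. We have $0<\Delta_c(1)\le e^{\sqrt{1+c}}$ and
\begin{equation*}
\frac{2\ln2}{3\pi}-\frac1{10}>\frac1{25}.
\end{equation*}
Thus $S(1)<-4/h$ for large $\Lambda$. By \eqref{asy}, $|S(p_m/h)^{-1}-1|\le C\Lambda\sqrt h\,|p_m|^{-1/2}$ for $m\ne0$. The functions $E$ and $F$ are real for $p>0$, and
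\begin{equation*}
E(h)\ge\frac h2-Ch^2-C\Lambda h^{3/2}\ge\frac h4,\qquad F(h)=H(h)+S(1)E(h)<0 .
\end{equation*}
Since $F$ is continuous and $F(p)\to1$ as $p\to+\infty$, there is $p_0>h$ with $F(p_0)=0$. As $H(p_0)>0$, we have $S(p_0/h)\ne0$, so $e^{p_0}$ is not an eigenvalue of $\Phi$. By Lemma \ref{l3}, $e^{p_0}>1$ is an eigenvalue of $A_h$. Thus $h_p\le h$. This completes the proof of Theorem \ref{t4}. \hfill$\blacksquare$

\end{document}
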